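\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\s}{{\mathbb S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Mf}{\mathcal{F}}
\newcommand{\ov}{\overline}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sign}{sign}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Stratified capillary-gravity waves]{A short proof of the existence of steady periodic capillary-gravity stratified water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two theorems of Henry and Matioc on small periodic capillary-gravity waves in a stratified fluid, in which the surface tension and the mass-flux serve as bifurcation parameters. The critical surface tension of each Fourier mode is written as a minimum, and both the simplicity of the kernel and the transversality condition are read off from this formula. Four of the original hypotheses turn out to be unnecessary.
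\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

This paper concerns two-dimensional steady periodic waves on a fluid of variable density, with gravity and surface tension as restoring forces. The existence theory for stratified waves goes back to Dubreil-Jacotin \cite{Dub}. Walsh constructed waves of small and large amplitude \cite{Wa1} and then included surface tension \cite{Wa2}, extending the work of Constantin and Strauss \cite{CS} and Wahl\'en \cite{Wah1} on homogeneous fluids. These constructions use the stream function as a coordinate, so they exclude stagnation points. Formulations free of this restriction were used in \cite{Wah2,CV} for constant vorticity and in \cite{EMM} for a linear density distribution.

Henry and B.-V.~Matioc \cite{HM} treated general density and Bernoulli functions without a non-stagnation hypothesis. Their two main theorems give infinitely many branches of capillary-gravity waves bifurcating from laminar flows. The parameter is the surface tension in the first theorem and the mass-flux in the second. The local theory was continued globally in \cite{HM2}. The proof in \cite{HM} uses the Leray--Schauder theorem and De Giorgi--Nash estimates to reduce the problem to the surface, and analytic semigroups to find the spectrum of the linearisation. Its core is a series of maximum principle arguments for an inhomogeneous Sturm--Liouville problem and for the derivatives of that problem with respect to two parameters. These arguments need four sign and size conditions, called (A4) and (B1)--(B3) there.

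We prove both theorems by a shorter route and without these four conditions. Let $\Sigma_n$ be the surface tension at which $\cos(nx)$ solves the linearised problem. We show that
\[
\Sigma_n=\min_w\Big\{\frac{N(w)}{n^2}+a^2\int_{-1}^0w^2\,dy\Big\},
\]
where $a$ is the slope of the laminar pseudo-streamfunction at the surface and $N$ is a functional which does not depend on $n$ and is positive when $|a|$ is large. Thus $\Sigma_n$ decreases strictly to zero, which gives the first theorem. The same formula bounds the only term of unknown sign in $\p_a\Sigma_n$ that involves the minimiser, and this gives the second. Apart from standard facts on ordinary differential equations and Fredholm operators, we use only linear Schauder theory, the implicit function theorem and the Crandall--Rabinowitz theorem. No result of \cite{HM} is assumed.

Several of the ingredients are known. We label laminar flows by Cauchy data, as in the work of Wahl\'en and Weber \cite{WW} on homogeneous capillary-gravity waves, which is the closest to ours in its set-up. Their bifurcation theorem takes simplicity of the kernel and transversality as hypotheses, to be examined separately. We linearise in the ``good unknown'' of Alinhac \cite{Al} and Lannes \cite{La}, which was applied to steady waves in \cite{EEW,Var,WW}. Kozlov and Kuznetsov \cite{KK} wrote the dispersion relation for gravity waves through a homogeneous Sturm--Liouville problem and proved its monotonicity in the wave number. Related monotonicity results with surface tension, for flows without stagnation, are in \cite{MM}. Rayleigh quotients were used to locate bifurcation points in \cite{CS,Wa1}. Our contribution is the observation that one minimum formula settles all the spectral questions in both theorems of \cite{HM}.

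Section~\ref{Model} recalls the model, and Section~\ref{Lam} contains the hypotheses and the laminar flows. In Section~\ref{Nonlam} we linearise the problem and prove the main results, Theorems~\ref{MT1} and~\ref{MT2}.

\section{The mathematical model}\label{Model}

We use the Long--Yih formulation in the form given in \cite{HM}; see \cite{Yih} for its derivation. Let $\s=\R/2\pi\mathbb Z$, with the measure normalised by $\int_\s1\,dx=1$. In a frame moving with the wave speed $c$ the fluid occupies
\[
\Omega_\eta:=\{(x,y)\,:\,x\in\s,\ -1<y<\eta(x)\},\qquad\text{where }\int_\s\eta\,dx=0.
\]
The pseudo-streamfunction $\psi$ is related to the velocity and the density by $\nabla\psi=\sqrt\rho\,(-v,u-c)$. Given the streamline density function $\ov\rho$, the Bernoulli function $\beta$ and the gravitational constant $g>0$, put
\[
f(y,\psi):=gy\ov\rho'(-\psi)+\beta(-\psi),\qquad f_0:=f(0,0),\qquad \rho_0:=\ov\rho(0).
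\]
The governing equations consist of the Dirichlet problem
\begin{subequations}\label{eq:S}
\begin{equation}\label{eq:D}
\Delta\psi=f(y,\psi)\ \text{ in }\Omega_\eta,\qquad \psi=0\ \text{ on }y=\eta(x),\qquad\psi=\lambda\ \text{ on }y=-1,
\end{equation}
and Bernoulli's condition
\begin{equation}\label{eq:B}
\frac{|\nabla\psi|^2}{2}-\sigma\frac{\eta''}{(1+\eta'^2)^{3/2}}+g\rho_0\eta=Q\qquad\text{on }y=\eta(x).
\end{equation}
\end{subequations}
Here $\lambda\in\R$ is the mass-flux and $\sigma>0$ is the coefficient of surface tension. The curvature is the derivative of $\eta'/(1+\eta'^2)^{1/2}$ and so has mean zero. The constant $Q$ is therefore the mean of $|\nabla\psi|^2/2$ over the surface.

\section{Laminar flow solutions to system \eqref{eq:S}}\label{Lam}

Non-laminar solutions will be obtained from laminar ones by means of the following theorem.

\begin{thm}[{\cite[Theorem 1.7]{CR}}]\label{CR}
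Let $X,Y$ be Banach spaces and let $\Mf$ be a $C^2$ map from a neighbourhood of $(\gamma^*,0)\in\R\times X$ to $Y$, with $\Mf(\gamma,0)=0$ for all $\gamma$. Suppose that
\begin{itemize}
\item[(a)] $L:=\p_x\Mf(\gamma^*,0)$ is Fredholm of index zero, with kernel spanned by $x_0\neq0$;
\item[(b)] $\p_{\gamma x}\Mf(\gamma^*,0)x_0\notin\im L$.
\end{itemize}
Then there is a $C^1$ map $(\Gamma,\chi):(-\e,\e)\to\R\times X$ with $\Gamma(0)=\gamma^*$, $\chi(0)=x_0$ and $\Mf(\Gamma(s),s\chi(s))=0$. Every zero $(\gamma,x)$ of $\Mf$ near $(\gamma^*,0)$ with $x\ne0$ is of the form $(\Gamma(s),s\chi(s))$.
\end{thm}

We fix $\alpha\in(0,1)$ and make the three standing assumptions of \cite{HM}:
\begin{itemize}
\item[(A1)] $\ov\rho>0$;
\item[(A2)] $\ov\rho'$ and $\beta$ belong to $C^2(\R)$, are bounded together with their first two derivatives, and have Lipschitz continuous second derivatives;
\item[(A3)] $\p_\psi f\geq0$ on $[-1,1]\times\R$.
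\end{itemize}
Let $M$ be a bound for $|\p_\psi f|$ and $|\p_\psi^2f|$ on $[-1,1]\times\R$.

For $\eta\in C^{2+\alpha}(\s)$ with $|\eta|<1$, problem \eqref{eq:D} has \emph{at most one} solution in $C^{2+\alpha}(\ov\Omega_\eta)$. Indeed, by (A3), any two solutions satisfy
\[
\int_{\Omega_\eta}|\nabla(\psi_1-\psi_2)|^2=-\int_{\Omega_\eta}\big(f(y,\psi_1)-f(y,\psi_2)\big)(\psi_1-\psi_2)\leq0.
\]
We call $(\sigma,\lambda,\eta)$ a \emph{solution of} \eqref{eq:S} if such a function $\psi$ exists and satisfies \eqref{eq:B}. For the profiles considered below, these are exactly the solutions of the operator equation studied in \cite{HM}.

For $a\in\R$, let $U_a$ solve the Cauchy problem
\[
U_a''=f(y,U_a),\qquad U_a(0)=0,\qquad U_a'(0)=a.
\]
By (A2), $U_a$ exists on $[-1,1]$, is of class $C^4$ there, and depends on $a$ in a $C^2$ manner. Set
\[
\ell(a):=U_a(-1),\qquad q_a(y):=\p_\psi f(y,U_a(y))\in[0,M].
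\]
The pair $(\eta,\psi)=(0,U_a)$ is a \emph{laminar flow}: it solves \eqref{eq:S} with $\lambda=\ell(a)$ for every $\sigma$. The next lemma lets us use $a$ in place of the mass-flux.

\begin{lemma}\label{L:lam}
The map $\ell$ is a decreasing $C^2$ diffeomorphism of $\R$. Moreover, $|\p_aq_a|\leq Me^M$ on $[-1,0]$ for all $a\in\R$.
\end{lemma}

\begin{proof}
The function $z(t):=-\p_aU_a(-t)$, $t\in[0,1]$, satisfies
\[
z(t)=t+\int_0^t(t-s)\,q_a(-s)\,z(s)\,ds.
\]
The kernel takes values in $[0,M]$, so iteration gives $t\leq z(t)\leq e^M$. Hence $\ell'(a)=-z(1)\leq-1$ and $|\p_aq_a|=|\p_\psi^2f(y,U_a)\,\p_aU_a|\leq Me^M$.
\end{proof}

\section{Non-laminar solutions}\label{Nonlam}

\subsection{The functional analytic setting}

Fix an integer $k\geq1$. A subscript $e,k$ on a H\"older space restricts it to functions that are even and $2\pi/k$-periodic in $x$. Let $X$ and $Y$ consist of the functions of mean zero in $C^{2+\alpha}_{e,k}(\s)$ and $C^\alpha_{e,k}(\s)$, respectively, and let $\Ad:=\{\eta\in X:|\eta|<1\}$.

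For $\eta\in\Ad$ we map $\Omega:=\s\times(-1,0)$ onto $\Omega_\eta$, as in \cite{HM}, by
\[
\Phi_\eta(x,y):=(x,h_\eta(x,y)),\qquad h_\eta(x,y):=y+(1+y)\eta(x).
\]
The gradient and the Laplacian pull back to
\[
\nabla_\eta:=\Big(\p_x-\frac{(1+y)\eta'}{1+\eta}\p_y,\ \frac{1}{1+\eta}\p_y\Big),\qquad\Delta_\eta:=\nabla_\eta\cdot\nabla_\eta.
\]
We need to solve \eqref{eq:D} only for small $\eta$.

\begin{lemma}\label{L:T}
Each point $(\ov a,0)$ has a neighbourhood $\U\subset\R\times\Ad$ carrying a $C^2$ map $\T:\U\to C^{2+\alpha}_{e,k}(\ov\Omega)$ such that $\T(a,\eta)\circ\Phi_\eta^{-1}$ solves \eqref{eq:D} with $\lambda=\ell(a)$.
\end{lemma}

\begin{proof}
We seek the zeros $u\in C^{2+\alpha}_{e,k}(\ov\Omega)$ of
\[
G(a,\eta,u):=\big(\Delta_\eta u-f(h_\eta,u),\ u|_{y=0},\ u|_{y=-1}-\ell(a)\big)\in C^\alpha_{e,k}(\ov\Omega)\times C^{2+\alpha}_{e,k}(\s)^2.
\]
To see that $G$ is $C^2$, it suffices to consider the maps $u\mapsto F(u)$ for $F\in\{\ov\rho',\beta\}$. For $j\leq2$, the map $u\mapsto F^{(j)}(u)$ is continuous into $C(\ov\Omega)$ and locally bounded in the Lipschitz norm, by (A2). By interpolation it is continuous into the algebra $C^\alpha(\ov\Omega)$. The identities $F^{(j)}(u+w)-F^{(j)}(u)=w\int_0^1F^{(j+1)}(u+tw)\,dt$, $j=0,1$, now show that $u\mapsto F(u)$ is $C^2$.

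We have $G(\ov a,0,U_{\ov a})=0$, and $\p_uG$ at this point is
\[
w\mapsto\big((\Delta-q_{\ov a})w,\ w|_{y=0},\ w|_{y=-1}\big).
\]
Since $q_{\ov a}\geq0$, Schauder theory says that this is an isomorphism from $C^{2+\alpha}(\ov\Omega)$ onto $C^\alpha(\ov\Omega)\times C^{2+\alpha}(\s)^2$; see \cite[Theorem 6.14]{GT}, viewing $\Omega$ as an annulus with polar coordinates $(e^y,x)$. By uniqueness, the inverse preserves evenness and $2\pi/k$-periodicity. The implicit function theorem yields $\T$.
\end{proof}

The map $\B(a,\eta):=\frac12|\nabla_\eta\T(a,\eta)|^2\big|_{y=0}$ is $C^2$ from $\U$ to $C^{1+\alpha}_{e,k}(\s)$. Hence
\[
\Psi(\sigma,a,\eta):=\B(a,\eta)-\int_\s\B(a,\eta)\,dx-\sigma\frac{\eta''}{(1+\eta'^2)^{3/2}}+g\rho_0\eta
\]
is $C^2$ from $(0,\infty)\times\U$ to $Y$. By the uniqueness for \eqref{eq:D}, we have $\T(a,0)=U_a$, and for $(a,\eta)\in\U$ the triple $(\sigma,\ell(a),\eta)$ solves \eqref{eq:S} if and only if $\Psi(\sigma,a,\eta)=0$. In particular, $\Psi(\sigma,a,0)=0$.

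\subsection{The linearisation and its symbol}

For an integer $n\geq1$, let $v=v_{n,a}$ solve
\begin{equation}\label{eq:v}
v''=(n^2+q_a)v,\qquad v(-1)=0,\qquad v(0)=1.
\end{equation}
Because $q_a\geq0$, only the zero solution of this equation vanishes at both endpoints. Thus $v$ exists and is unique. It is a normalised solution of a Cauchy problem, and so it is $C^1$ in $a$. Define
\begin{equation}\label{eq:Sigma}
\Sigma_n(a):=\frac{a^2v_{n,a}'(0)-af_0-g\rho_0}{n^2},
\end{equation}
and write $\wh\eta_n:=\int_\s\eta\cos(nx)\,dx$.

\begin{lemma}\label{L:lin}
The operator $L:=\p_\eta\Psi(\sigma,a,0):X\to Y$ is Fredholm of index zero, and
\begin{equation}\label{eq:mult}
\wh{(L\eta)}_n=n^2\big(\sigma-\Sigma_n(a)\big)\wh\eta_n\qquad\text{for all $\eta\in X$ and $n\geq1$.}
\end{equation}
\end{lemma}

\begin{proof}
The operator $L$ is the sum of the isomorphism $-\sigma\p_x^2:X\to Y$ and an operator which maps $X$ boundedly into $C^{1+\alpha}(\s)$, hence compactly into $Y$. This gives the first claim.

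Fix $\eta\in X$ and write $U=U_a$. For small $t$ we subtract the laminar flow at the same \emph{physical} height:
\[
\phi_t:=\T(a,t\eta)-U(h_{t\eta}).
\]
Then $\phi_0=0$, and $\phi_t/t$ has a limit $\phi$ in $C^2(\ov\Omega)$ as $t\to0$, since $\T$ is differentiable and $U\in C^4$. The function $U$ solves $\Delta U=f(y,U)$ in the whole strip $|y|\leq1$, so
\[
\Delta_{t\eta}\phi_t=f\big(h_{t\eta},U(h_{t\eta})+\phi_t\big)-f\big(h_{t\eta},U(h_{t\eta})\big),\qquad\phi_t|_{y=0}=-U(t\eta),\qquad\phi_t|_{y=-1}=0.
\]
Dividing by $t$ and letting $t\to0$, we get
\[
\Delta\phi=q_a\phi,\qquad\phi|_{y=0}=-a\eta,\qquad\phi|_{y=-1}=0.
\]
Taking Fourier coefficients in $x$ and comparing with \eqref{eq:v} gives $\wh\phi_n=-a\wh\eta_nv_{n,a}$. On $y=0$ we have, as $U''(0)=f_0$,
\[
\nabla_{t\eta}\T(a,t\eta)=(0,U'(t\eta))+\nabla_{t\eta}\phi_t=(0,a)+t\,(\phi_x,\,f_0\eta+\phi_y)+o(t).
\]
Therefore $\p_\eta\B(a,0)\eta=a(f_0\eta+\phi_y|_{y=0})$. The $n$-th coefficient of this function is $(af_0-a^2v_{n,a}'(0))\wh\eta_n$, and \eqref{eq:mult} follows.
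\end{proof}

The following lemma is the key step.

\begin{lemma}\label{L:key}
Suppose that $P(a):=a^2-af_0-g\rho_0>0$. Then:
\begin{itemize}
\item[$(i)$] $\Sigma_n(a)\geq P(a)/n^2$, and $\Sigma_n(a)$ decreases strictly to zero as $n\to\infty$;
\item[$(ii)$] $\sign(a)\,n^2\Sigma_n'(a)\geq2|a|-|f_0|-Me^M\Sigma_n(a)$.
\end{itemize}
\end{lemma}

\begin{proof}
All integrals are over $[-1,0]$. Let $W$ be the set of $w\in C^1([-1,0])$ with $w(-1)=0$ and $w(0)=1$. By the Cauchy--Schwarz inequality, $\int w'^2\geq1$ on $W$. Put
\[
E(w,\zeta):=\int w'\zeta'+(n^2+q_a)w\zeta,\qquad v:=v_{n,a}.
\]
Integration by parts shows that
\begin{equation}\label{eq:green}
E(v,\zeta)=v'(0)\zeta(0)\qquad\text{whenever }\zeta(-1)=0.
\end{equation}
Hence $v'(0)=E(v,v)\geq1$, and $E(w,w)=E(v,v)+E(w-v,w-v)\geq v'(0)$ for $w\in W$. Inserting this in \eqref{eq:Sigma}, we obtain
\begin{equation}\label{eq:min}
\Sigma_n(a)=\min_{w\in W}\Big\{\frac{N(w)}{n^2}+a^2\int w^2\Big\},
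\end{equation}
with the minimum attained at $v$, where
\[
N(w):=a^2\int(w'^2+q_aw^2)-af_0-g\rho_0\geq P(a)>0.
\]

The lower bound in $(i)$ is now clear. For each $w$, the expression in braces decreases strictly with $n$ to $a^2\int w^2$. As the minimum is attained, $\Sigma_n(a)$ decreases strictly too. Its limit is at most $a^2\int w^2$ for every $w\in W$, and the choices $w=(1+y)^j$, $j\to\infty$, show that the limit is zero.

For $(ii)$, differentiate $v'(0)=E(v,v)$ with respect to $a$. The term $2E(v,\p_av)$ vanishes by \eqref{eq:green}, because $\p_av$ is zero at both endpoints. Thus
\[
n^2\Sigma_n'(a)=2av'(0)-f_0+a^2\int(\p_aq_a)\,v^2.
\]
Here $v'(0)\geq1$, while $|\p_aq_a|\leq Me^M$ by Lemma~\ref{L:lam} and $a^2\int v^2\leq\Sigma_n(a)$ by \eqref{eq:min}. This proves $(ii)$.
\end{proof}

\subsection{Main existence results}

We first fix the mass-flux and vary the surface tension.

\begin{thm}\label{MT1}
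Assume {\rm(A1)--(A3)}. There is $\Lambda>0$ such that for every $k\geq1$ and every $\lambda$ with $|\lambda|\geq\Lambda$ there is a sequence $(\ov\sigma_m)_{m\geq1}\subset(0,\infty)$, strictly decreasing to zero, with the following properties for each $m\geq1$.
\begin{itemize}
\item[$(i)$] There is a $C^1$ curve $(\sigma_m,\eta_m):(-\e,\e)\to(0,\infty)\times\Ad$ such that $(\sigma_m(s),\lambda,\eta_m(s))$ solves \eqref{eq:S} for all $|s|<\e$.
\item[$(ii)$] As $s\to0$, $\sigma_m(s)=\ov\sigma_m+O(s)$ and $\eta_m(s)=-s\cos(mkx)+O(s^2)$ in $X$.
\item[$(iii)$] Every solution $(\sigma,\lambda,\eta)$ of \eqref{eq:S} with $(\sigma,\eta)$ near $(\ov\sigma_m,0)$ in $\R\times X$ is laminar or lies on this curve.
\end{itemize}
\end{thm}

In the second theorem the two parameters exchange roles.

\begin{thm}\label{MT2}
Assume {\rm(A1)--(A3)} and fix $\sigma>0$. There is an integer $K\geq1$ such that for every $k\geq K$ there is a sequence $\ov\lambda_m\to-\infty$ with the following properties for each $m\geq1$.
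\begin{itemize}
\item[$(i)$] There is a $C^1$ curve $(\lambda_m,\eta_m):(-\e,\e)\to\R\times\Ad$ such that $(\sigma,\lambda_m(s),\eta_m(s))$ solves \eqref{eq:S} for all $|s|<\e$.
\item[$(ii)$] As $s\to0$, $\lambda_m(s)=\ov\lambda_m+O(s)$ and $\eta_m(s)=-s\cos(mkx)+O(s^2)$ in $X$.
\item[$(iii)$] Every solution $(\sigma,\lambda,\eta)$ of \eqref{eq:S} with $(\lambda,\eta)$ near $(\ov\lambda_m,0)$ in $\R\times X$ is laminar or lies on this curve.
\end{itemize}
There is also a sequence $\ov\lambda_m\to+\infty$ with these properties.
\end{thm}

\begin{rem}
These statements contain Theorems 4.3 and 4.6 and Remark 4.4 of \cite{HM}, in the numbering of the arXiv version. For negative mass-flux, both theorems of \cite{HM} assume in addition that
\[
2f+g(1+y)\ov\rho'(-\psi)\leq0\qquad\text{on }[-1,0]\times(-\infty,0].
\]
The second also assumes that $\p_\psi^2f\geq0$, $2\p_\psi f\geq g(1+y)\ov\rho''(-\psi)$ and $\p_\psi f(y,0)\leq2$ on the same set. These are the conditions (A4) and (B1)--(B3) mentioned in the introduction.
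\end{rem}

The two proofs share the following step. Let $n=mk$, let $P(\ov a)>0$, and put $\ov\sigma:=\Sigma_n(\ov a)>0$. By Lemma~\ref{L:key}\,$(i)$, $\Sigma_j(\ov a)\neq\ov\sigma$ for $j\neq n$. Lemma~\ref{L:lin} then shows that $L=\p_\eta\Psi(\ov\sigma,\ov a,0)$ satisfies condition (a) of Theorem~\ref{CR} with $x_0=-\cos(nx)$. It also shows that $\wh{(L\eta)}_n=0$ for all $\eta\in X$, so that $x_0\notin\im L$. Differentiating \eqref{eq:mult}, we find
\begin{equation}\label{eq:trans}
\p_{\sigma\eta}\Psi(\ov\sigma,\ov a,0)x_0=n^2x_0,\qquad\p_{a\eta}\Psi(\ov\sigma,\ov a,0)x_0=-n^2\Sigma_n'(\ov a)\,x_0.
\end{equation}
Thus Theorem~\ref{CR} always applies with $\gamma=\sigma$, and it applies with $\gamma=a$ when $\Sigma_n'(\ov a)\neq0$. The expansions in $(ii)$ hold because $\Gamma$ and $\chi$ are $C^1$.

\begin{proof}[Proof of Theorem \ref{MT1}]
By Lemma~\ref{L:lam} we can choose $\Lambda$ so that $\ov a:=\ell^{-1}(\lambda)$ satisfies $P(\ov a)>0$ whenever $|\lambda|\geq\Lambda$. The numbers $\ov\sigma_m:=\Sigma_{mk}(\ov a)$ decrease strictly to zero by Lemma~\ref{L:key}\,$(i)$. Theorem~\ref{CR}, applied to $\Psi(\cdot,\ov a,\cdot)$ at $(\ov\sigma_m,0)$, gives $(i)$--$(iii)$.
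\end{proof}

\begin{proof}[Proof of Theorem \ref{MT2}]
Choose $b>0$ such that
\[
P(a)>0\quad\text{and}\quad2|a|>|f_0|+Me^M\sigma\qquad\text{for all }|a|\geq b.
\]
By Lemma~\ref{L:key}\,$(i)$ there is $K$ with $\Sigma_n(\pm b)<\sigma$ for all $n\geq K$. For such $n$ we have $\Sigma_n(a)\geq P(a)/n^2\to\infty$ as $a\to\infty$. The equation $\Sigma_n(a)=\sigma$ therefore has a largest root $a_n$, and $a_n>b$. Lemma~\ref{L:key}\,$(ii)$ and the choice of $b$ give $\Sigma_n'(a_n)>0$. Moreover, any $b'\geq b$ satisfies $\Sigma_n(b')<\sigma$ for all large $n$, which forces $a_n>b'$. Hence $a_n\to\infty$.

For $k\geq K$, put $\ov\lambda_m:=\ell(a_{mk})$, so that $\ov\lambda_m\to-\infty$. By \eqref{eq:trans}, Theorem~\ref{CR} applies to $\Psi(\sigma,\cdot,\cdot)$ at $(a_{mk},0)$. Returning to the parameter $\lambda=\ell(a)$ by Lemma~\ref{L:lam}, we obtain $(i)$--$(iii)$. The same argument with the smallest root, which lies below $-b$, gives the sequence tending to $+\infty$.
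\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} S.~Alinhac, \emph{Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels}, Comm. Partial Differential Equations \textbf{14} (1989), 173--230.

\bibitem{CS} A.~Constantin and W.~Strauss, \emph{Exact steady periodic water waves with vorticity}, Comm. Pure Appl. Math. \textbf{57} (2004), 481--527.

\bibitem{CV} A.~Constantin and E.~Varvaruca, \emph{Steady periodic water waves with constant vorticity: regularity and local bifurcation}, Arch. Ration. Mech. Anal. \textbf{199} (2011), 33--67.

\bibitem{CR} M.~G. Crandall and P.~H. Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal. \textbf{8} (1971), 321--340.

\bibitem{Dub} M.-L. Dubreil-Jacotin, \emph{Sur les th\'eor\`emes d'existence relatifs aux ondes permanentes p\'eriodiques \`a deux dimensions dans les liquides h\'et\'erog\`enes}, J. Math. Pures Appl. \textbf{16} (1937), 43--67.

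\bibitem{EEW} M.~Ehrnstr\"om, J.~Escher and E.~Wahl\'en, \emph{Steady water waves with multiple critical layers}, SIAM J. Math. Anal. \textbf{43} (2011), 1436--1456.

\bibitem{EMM} J.~Escher, A.-V. Matioc and B.-V. Matioc, \emph{On stratified steady periodic water waves with linear density distribution and stagnation points}, J. Differential Equations \textbf{251} (2011), 2932--2949.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, Berlin, 2001.

\bibitem{HM2} D.~Henry and A.-V. Matioc, \emph{Global bifurcation of capillary-gravity-stratified water waves}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{144} (2014), 775--786.

\bibitem{HM} D.~Henry and B.-V. Matioc, \emph{On the existence of steady periodic capillary-gravity stratified water waves}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{12} (2013), 955--974; arXiv:1305.5802.

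\bibitem{KK} V.~Kozlov and N.~Kuznetsov, \emph{Dispersion equation for water waves with vorticity and Stokes waves on flows with counter-currents}, Arch. Ration. Mech. Anal. \textbf{214} (2014), 971--1018; arXiv:1207.5181.

\bibitem{La} D.~Lannes, \emph{Well-posedness of the water-waves equations}, J. Amer. Math. Soc. \textbf{18} (2005), 605--654.

\bibitem{MM} A.-V. Matioc and B.-V. Matioc, \emph{Capillary-gravity water waves with discontinuous vorticity: existence and regularity results}, Comm. Math. Phys. \textbf{330} (2014), 859--886; arXiv:1311.6593.

\bibitem{Var} K.~Varholm, \emph{Global bifurcation of waves with multiple critical layers}, SIAM J. Math. Anal. \textbf{52} (2020), 5066--5089.

\bibitem{Wah1} E.~Wahl\'en, \emph{Steady periodic capillary-gravity waves with vorticity}, SIAM J. Math. Anal. \textbf{38} (2006), 921--943.

\bibitem{Wah2} E.~Wahl\'en, \emph{Steady water waves with a critical layer}, J. Differential Equations \textbf{246} (2009), 2468--2483.

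\bibitem{WW} E.~Wahl\'en and J.~Weber, \emph{Global bifurcation of capillary-gravity water waves with overhanging profiles and arbitrary vorticity}, Int. Math. Res. Not. IMRN (2023); arXiv:2109.06070.

\bibitem{Wa1} S.~Walsh, \emph{Stratified steady periodic water waves}, SIAM J. Math. Anal. \textbf{41} (2009), 1054--1105.

\bibitem{Wa2} S.~Walsh, \emph{Steady periodic gravity waves with surface tension}, arXiv:0911.1375.

\bibitem{Yih} C.-S. Yih, \emph{Stratified Flows}, Academic Press, New York, 1980.

\end{thebibliography}

\end{document}
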